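\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\C}{\mathbb C}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dH}{\,\mathrm d\mathcal H^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathrm E}
\newcommand{\G}{\mathsf G}
\newcommand{\Hh}{\mathsf H}
\newcommand{\T}{\mathsf T}
\newcommand{\D}{\mathcal D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sm}{\setminus}
\newcommand{\mres}{\mathbin{\llcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
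\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-existence of minimisers for the Barenblatt energy]
{Non-existence of minimisers for the Barenblatt energy in linearised elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the static problem for Barenblatt's cohesive energy, with free
crack path, may have no solution in $GSBD$ in dimension $n\ge3$. The material is
homogeneous and isotropic, the Dirichlet datum is a quadratic polynomial, and the
usual softening laws with non-interpenetration are covered. Along every
minimising sequence the cracks dissolve into a diffuse plastic strain.
Thus neither the existence theorem of Chambolle and Crismale for the Griffith
energy~\cite{CC21} nor the antiplane gradient bound of Dal~Maso and
Garroni~\cite{DMG08} extends to cohesive fracture in three-dimensional elasticity.
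\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the variational theory of fracture~\cite{FM98,BFM08}, the equilibrium of a body
that may crack along an unknown surface is found by minimising the sum of a bulk
energy and a surface energy. In linearised elasticity this sum is
\begin{equation}\label{eq:F}
F(v):=\int_\Omega\tfrac12\,\C e(v):e(v)\dx+\int_{J_v}\psi([v],\nu_v)\dH .
\end{equation}
Here $\Omega\subset\Rn$ is the region occupied by the body, $v$ is the
\emph{displacement}, $e(v)$ the \emph{strain} and $\C$ the \emph{elasticity tensor}.
The \emph{crack} is the jump set $J_v$, with normal $\nu_v$ and opening $[v]$.

There are two classical choices for $\psi$. In Griffith's model it is a positive
constant. In Barenblatt's model~\cite{Bar62} it grows linearly from zero and then
flattens: the lips of a crack exchange a force which is at most the
\emph{strength} of the material, and which decays as they move apart. For either
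model, the first question is the solvability of
\begin{equation}\label{eq:min}
\min\big\{F(v)\colon\ v\in GSBD(\Rn),\ \ v=u_0\text{ a.e.\ in }\Rn\sm\Omega\big\}.
\end{equation}
The space $GSBD$, due to Dal~Maso~\cite{DM13}, is recalled in Section~\ref{sec:prel}.
The part of $J_v$ lying on $\partial\Omega$ accounts for a possible detachment from
the support.

For Griffith's energy the answer is affirmative in every dimension, by the
compactness and lower semicontinuity theorem of Chambolle and
Crismale~\cite{CC21} (see~\cite{CC19} for strong solutions). That theorem rests on
a bound for the area of the cracks, which Barenblatt's energy does not provide.
Many cracks with small opening can then imitate a diffuse strain, and the relaxed
energy contains a term of Hencky plasticity (see~\cite{BBB95} for the scalar case
and~\cite{BDV97} for elasticity). The solvability of~\eqref{eq:min} therefore
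depends on whether the minimisers of the relaxed energy make use of this term.

One expects that they do not, because a concave density favours a few large jumps
over many small ones. In dimension one this was proved, for strictly concave
densities, by Braides, Dal~Maso and Garroni~\cite{BDMG99}. For antiplane shear,
Dal~Maso and Garroni~\cite{DMG08} formulated the same expectation in every
dimension. Assuming that the density has negative second derivative at the origin,
they proved that the gradient of a local minimiser of the relaxed energy stays
below the yield strain in every open set where the minimiser is of class $C^1$.
The difficulty of going beyond dimension one is stressed again by Crismale and
Friedrich~\cite{CF26}, who work with an activation threshold that restores the
bound on the area. We know of no earlier result deciding the solvability
of~\eqref{eq:min} for softening laws in linearised elasticity.

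We prove that for $n\ge3$ the answer is negative. The material is isotropic,
\[
\C\xi=2\mu\big(\xi-\tfrac1n(\operatorname{tr}\xi)\Id\big)+\kappa(\operatorname{tr}\xi)\Id,
\qquad \mu,\kappa>0,
\]
and the unit of stress is chosen so that the shear strength is $1$. The density
$\psi\colon\Rn\times\mathbb S^{n-1}\to[0,+\infty]$ is a Borel function with
$\psi(-z,-\nu)=\psi(z,\nu)$. We assume that there are $P\in[0,1)$ and $c_0,K>0$
such that, for all $z\ne0$ and all $\nu$,
\begin{subequations}\label{eq:H}
\begin{align}
\psi(z,\nu)&\le|z|\qquad\text{if }z\cdot\nu=0,\label{eq:H1}\\
\psi(z,\nu)&\ge|z|-P\,z\cdot\nu+c_0\frac{(z\cdot\nu)^2}{|z|}-K|z|^2,\label{eq:H2}\\
\psi(z,\nu)&\ge c_0\min\{|z|,1\}.\label{eq:H3}
\end{align}
\end{subequations}
In words, under shear and a pressure $P$ the material fails by sliding, and its
initial rate of softening is finite. As checked in Remark~\ref{rem:laws}, these
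conditions hold for the standard mixed-mode laws with non-interpenetration
(\textit{cf.}~\cite{CO96,OP99}),
\begin{equation}\label{eq:law}
\psi(z,\nu)=
\begin{cases}
g\Big(\sqrt{|z-(z\cdot\nu)\nu|^2+\beta^2(z\cdot\nu)^2}\Big)&\text{if }z\cdot\nu\ge0,\\
+\infty&\text{if }z\cdot\nu<0.
\end{cases}
\end{equation}
Here $\beta>0$ is arbitrary, and $g$ is any concave non-decreasing function with
$g(0)=0$, $g'(0)=1$ and $s-g(s)=O(s^2)$ as $s\to0$. Examples are the exponential
law $g(s)=1-e^{-s}$ and the law of linear softening. If $\beta>1$, the constraint
$z\cdot\nu\ge0$ may be dropped.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and assume~\eqref{eq:H}. There is $\ell_0>0$, depending only on
$n,\mu,\kappa,P,c_0,K$, with the following property. Let $0<\ell\le\ell_0$, let
$\Omega\subset B_\ell$ be a non-empty open set with Lipschitz boundary, and let
\begin{equation}\label{eq:u0}
u_0(x):=\frac1\mu\Big(x_2-\frac{x_1x_3}{\ell},\ x_1+\frac{x_2x_3}{\ell},\
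\frac{x_1^2-x_2^2}{2\ell},\ 0,\dots,0\Big)-\frac{P}{n\kappa}\,x .
\end{equation}
Denote by $F_*$ the infimum in~\eqref{eq:min}. Then:
\begin{itemize}
\item[(a)] problem~\eqref{eq:min} has no solution;
\item[(b)] there is a smooth field $e_0$, different from $e(u_0)$ at every point of
$\Omega$, such that every minimising sequence $(v_k)_k$ satisfies
\[
v_k\to u_0\ \text{in measure},\qquad e(v_k)\to e_0\ \text{in }L^2(\Omega),\qquad
\int_{J_{v_k}}\min\{|[v_k]|,1\}^2\dH\to0;
\]
\item[(c)] there are $c,C>0$, depending also on $\ell$ and $\Omega$, such that for
every $N\ge1$
\[
\frac cN\le\inf\big\{F(v)\colon v\text{ admissible in~\eqref{eq:min}},\
\hn(J_v)\le N\big\}-F_*\le\frac CN .
\]
\end{itemize}
\end{theorem}

The datum~\eqref{eq:u0} combines a shear, a saddle-shaped bending and a
compression. By~(b), the lower semicontinuous envelope of $F$ has exactly one
minimiser, the polynomial $u_0$. The maximal shear stress of $\C e(u_0)$ is
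everywhere at least twice the strength. Hence the analogue of the theorem
of~\cite{DMG08} is false, even for analytic global minimisers. No bound is imposed
on the competitors, and $\psi$ may be bounded on its domain.

The difference from the antiplane case is geometric, as the following heuristic
count shows. Collecting a diffuse slip into cracks of opening $d$ saves an energy
of order $Kd$ per unit volume. In antiplane shear these cracks can follow the level
sets of the displacement, at a cost of higher order. In elasticity they should be
tangent to the planes of maximal shear, and \emph{these planes need not be tangent
to any surface}. For the datum~\eqref{eq:u0} they turn around the $x_3$-axis at a
rate of order $1/\ell$. A crack of width $r$ is then misaligned, at a cost
$(r/\ell)^2$, while stopping it at distance $r$ costs $(d/r)^2$. The sum is at least
of order $d/\ell$, which exceeds the saving if $K\ell$ is small.

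The main task is to turn this count into a bound valid for all competitors. This is
done in Theorem~\ref{thm:jump}, which controls the square of the jumps by the
distance of the strain from a twisting slip system. It is an endpoint estimate.
One Lie bracket gains half a derivative, as in H\"ormander's theorem~\cite{Hor67},
and this is exactly the regularity of a jump. We prove it by transporting the
vorticity with the Gaussian kernel of a degenerate diffusion of Kolmogorov
type~\cite{Kol34}, and by summing over the scales as in Marcinkiewicz
interpolation.

Large jumps, whose amplitude the energy does not control, are removed beforehand.
For this we use a Korn--Poincar\'e inequality in the form introduced
in~\cite{CCF16}, and a Whitney construction in the spirit of~\cite{CCI19,CCS22}.
The lower bound for $F$ then comes from the classical duality of
plasticity~\cite{Tem85}, applied to a stress field that avoids the large jumps.

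Theorem~\ref{thm:main} says nothing about $n=2$, about antiplane shear, or about
the density $g(|[v]|)$ when interpenetration is allowed.

\section{Notation and preliminaries}\label{sec:prel}

Throughout, $n\ge3$ and $B_r$ is the open ball of radius $r$ centred at the origin.
We write $\Ln$ or $|\cdot|$ for the Lebesgue measure, $\mathcal H^k$ for the
Hausdorff measures, and $\mres$ for the restriction of a measure. Matrices carry the
Euclidean norm, and $z\odot\nu:=\frac12(z\otimes\nu+\nu\otimes z)$. A \emph{rigid
motion} is an affine map with skew-symmetric gradient. The constants $c,C>0$ may
change from line to line. In this section they depend only on $n$.

\medskip
\paragraph{\bf $BD$ and $GSBD$ functions.}
A map $w\in L^1(\Rn;\Rn)$ is in $BD(\Rn)$ if its distributional symmetric gradient
$\E w$ is a bounded measure. If $w$ has compact support, then
\begin{equation}\label{eq:parts}
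\int\sigma:\dd\E w=0\qquad\text{for every symmetric $C^1$ field $\sigma$ with }
\operatorname{div}\sigma=0 .
\end{equation}

We write $\zeta\in GSBD(\Rn)$ if $\zeta\in GSBD(B)$, in the sense of~\cite{DM13},
for every ball $B$. This is a vector space containing the piecewise Lipschitz maps.
We use the following facts~\cite[Theorems 6.2, 8.1 and 9.1]{DM13}. Such a $\zeta$
has an approximate symmetric gradient $e(\zeta)\in L^1_{\rm loc}$ and a countably
$(\hn,n-1)$-rectifiable jump set $J_\zeta$. Its jump is $[\zeta]=\zeta^+-\zeta^-$,
where $\zeta^+$ is the trace on the side to which $\nu_\zeta$ points. For every unit
vector $\xi$ and almost every line parallel to $\xi$, the restriction of
$\zeta\cdot\xi$ to the line is in $SBV_{\rm loc}$, with derivative
\begin{equation}\label{eq:slice}
e(\zeta)\xi\cdot\xi\ \mathcal H^1
+\operatorname{sign}(\nu_\zeta\cdot\xi)\,[\zeta]\cdot\xi\ \mathcal H^0\mres J_\zeta .
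\end{equation}
Given a Borel set $\Gamma\subset J_\zeta$, we measure the strain off $\Gamma$ by
\[
\lambda:=|e(\zeta)|\,\Ln+|[\zeta]|\,\hn\mres(J_\zeta\sm\Gamma).
\]

The next inequality is a variant of those in~\cite{CCF16,CC25}. We include its
short proof, which follows~\cite{CCF16}.

\begin{proposition}\label{prop:KP}
Let $\zeta,\Gamma,\lambda$ be as above, and let $Q$ be an open cube of side $r$.
There are a set $Z\subset Q$ and a rigid motion $A$ such that
\[
|Z|\le Cr\,\hn(\Gamma\cap Q),\qquad \int_{Q\sm Z}|\zeta-A|\dx\le Cr\,\lambda(Q).
\]
\end{proposition}

\begin{proof}
We may assume that $r=1$ and $\lambda(Q)<\infty$. We may also assume that
$\hn(\Gamma\cap Q)$ is small, since otherwise $Z=Q$ will do. For $x,y\in Q$, let
$N(x,y)$ be the number of points of $\Gamma$ on the segment $[x,y]$. Let $U(x,y)$ be
the variation of~\eqref{eq:slice} on $[x,y]\sm\Gamma$, with $\xi$ parallel to $y-x$.
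By the area formula and Fubini's theorem,
\[
\iint_{Q\times Q}N\le C\hn(\Gamma\cap Q),\qquad \iint_{Q\times Q}U\le C\lambda(Q).
\]
Moreover $|(\zeta(y)-\zeta(x))\cdot(y-x)|\le CU(x,y)$ for a.e.\ pair with
$N(x,y)=0$.

By Chebyshev's inequality we find points $x_0,\dots,x_n$, close to the vertices of
a fixed simplex in $Q$, such that for $j\neq k$
\[
\begin{gathered}
|(\zeta(x_k)-\zeta(x_j))\cdot(x_k-x_j)|\le C\lambda(Q),\\
\int_QN(x_k,\cdot)\le C\hn(\Gamma\cap Q),\qquad \int_QU(x_k,\cdot)\le C\lambda(Q),
\end{gathered}
\]
and such that the preceding inequality holds for $x=x_k$ and a.e.\ $y$ with
$N(x_k,y)=0$. The affine map interpolating $\zeta$ at these points has symmetric
gradient bounded by $C\lambda(Q)$. Hence some rigid motion $A$ satisfies
$|\zeta(x_k)-A(x_k)|\le C\lambda(Q)$ for all $k$.

Set $Z:=\bigcup_k\{N(x_k,\cdot)>0\}$. For a.e.\ $y\in Q\sm Z$,
\[
|\zeta(y)-A(y)|\le C\sum_k|(\zeta(y)-A(y))\cdot(y-x_k)|
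\le C\lambda(Q)+C\sum_kU(x_k,y).
\]
Integration in $y$ gives the claim.
\end{proof}

The following lemma removes the jumps on $\Gamma$, whatever their amplitude.

\begin{lemma}\label{le:remove}
There is $\varepsilon_1=\varepsilon_1(n)>0$ with the following property. Let
$\zeta\in GSBD(\Rn)$ vanish a.e.\ outside $B_1$, and let $\Gamma\subset J_\zeta$ be a
Borel set with $\hn(\Gamma)\le\varepsilon_1$ and $\lambda(\Rn)<\infty$. Then there are
an open set $O\subset B_2$ and $w\in BD(\Rn)$ such that:
\begin{itemize}
\item[(i)] $\hn(\Gamma\sm O)=0$, and $O$ is covered by balls whose radii $s_j$
satisfy $\sum_js_j^{n-1}\le C\hn(\Gamma)$;
\item[(ii)] in $\Rn\sm O$ we have $w=\zeta$ and
$\E w=e(\zeta)\Ln+[\zeta]\odot\nu_\zeta\,\hn\mres J_\zeta$;
\item[(iii)] $|\E w|(O)\le C\lambda(O)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon_0=\varepsilon_0(n)$ be small, and let $O$ be the union of all open
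balls $B$ such that $\hn(\Gamma\cap B)>\varepsilon_0s^{n-1}$, where $s$ is the radius
of $B$. With $\varepsilon_1:=2^{1-n}\varepsilon_0$ these balls have radius less than
$1/2$ and meet $\overline B_1$, so $O\subset B_2$. Property~(i) follows from the
density theorem for rectifiable sets and Vitali's covering lemma.

Take a Whitney decomposition of $O$ into cubes $Q_i$ of side $r_i$, with
$10r_i\le\operatorname{dist}(Q_i,\partial O)\le Cr_i$. Let $Q_i'$ and $Q_i''$ be the
concentric open cubes of sides $2r_i$ and $3r_i$. The cubes $Q''_i\subset O$ have
bounded overlap, and those that meet have comparable sides. Let
$\varphi_i\in C_c^\infty(Q_i')$ form a partition of unity in $O$, with
$|\nabla\varphi_i|\le C/r_i$.

Each $Q_i''$ lies in a ball of radius $Cr_i$ that is not contained in $O$. Hence
$\hn(\Gamma\cap Q_i'')\le C\varepsilon_0r_i^{n-1}$. Proposition~\ref{prop:KP} in
$Q_i''$ gives $A_i$ and $Z_i$, with $|Z_i|\le C\varepsilon_0r_i^n$. Define
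\[
w:=\sum_i\varphi_iA_i\ \text{ in }O,\qquad w:=\zeta\ \text{ in }\Rn\sm O .
\]
If $Q_i'\cap Q_j'\ne\emptyset$ and $\varepsilon_0$ is small, then
$(Q_i''\cap Q_j'')\sm(Z_i\cup Z_j)$ has measure at least $cr_i^n$. As $A_i-A_j$ is
affine, it follows that
\[
\sup_{Q_i''}|A_i-A_j|\le Cr_i^{1-n}\big(\lambda(Q_i'')+\lambda(Q_j'')\big).
\]
Since $e(w)=\sum_j\nabla\varphi_j\odot(A_j-A_i)$ in $Q_i$, we get
$\int_O|e(w)|\dx\le C\lambda(O)$.

It remains to check that no strain is created on $\partial O$. Fix a unit vector
$\xi$. We have
\[
\sum_i\frac1{r_i}\Big(|Z_i|+\int_{Q_i''\sm Z_i}|\zeta-A_i|\dx\Big)
\le C\big(\hn(\Gamma)+\lambda(O)\big)<\infty .
\]
Therefore, on almost every line $\Lambda$ parallel to $\xi$, setting
$I_i:=\Lambda\cap Q_i''$,
\begin{equation}\label{eq:linesum}
\sum_i\frac1{r_i}\Big(\mathcal H^1(I_i\cap Z_i)
+\int_{I_i\sm Z_i}|\zeta-A_i|\dd\mathcal H^1\Big)<\infty .
\end{equation}
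We may also assume that $\zeta\cdot\xi\in BV(\Lambda)$.

If $\Lambda$ meets $Q_i'$, the segment $I_i$ has length at least $r_i$. Since
$A_i\cdot\xi$ is constant on $\Lambda$, the variation of
$\varphi_i(A_i-\zeta)\cdot\xi$ on $\Lambda$ is at most
\[
C\,|\mathrm D(\zeta\cdot\xi)|(I_i)
+C\operatorname*{ess\,inf}_{I_i}|(\zeta-A_i)\cdot\xi| .
\]
By~\eqref{eq:linesum}, $Z_i$ covers less than half of $I_i$ for all but finitely many
such $i$, and these bounds are summable. So the series
$(w-\zeta)\cdot\xi=\sum_i\varphi_i(A_i-\zeta)\cdot\xi$ converges in $BV(\Lambda)$, and
its derivative is concentrated on $\Lambda\cap O$.

The derivative of $w\cdot\xi$ on $\Lambda$ is thus given by~\eqref{eq:slice} outside
$O$, and by $e(w)\xi\cdot\xi\,\mathcal H^1$ in $O$. Its total variation is integrable
with respect to $\Lambda$, and bounds $|w\cdot\xi|$ on $\Lambda$. Integrating over the
lines, for every $\xi$, we obtain $w\in BD(\Rn)$ together with (ii) and~(iii).
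\end{proof}

\section{The main estimate on the jumps}\label{sec:jump}

Let $\theta\in C^\infty(\R)$ satisfy $\frac15\le\theta'\le\frac12$. We call
\emph{horizontal} the plane spanned by $e_1,e_2$, and we introduce the following
fields, which depend only on $x_3$:
\begin{equation}\label{eq:frame}
\begin{gathered}
a:=\cos\theta(x_3)\,e_1+\sin\theta(x_3)\,e_2,\qquad
m:=-\sin\theta(x_3)\,e_1+\cos\theta(x_3)\,e_2,\\
b:=\frac{a+m}{\sqrt2},\qquad b':=\frac{a-m}{\sqrt2},\qquad
S:=2\,a\odot m=b\otimes b-b'\otimes b' .
\end{gathered}
\end{equation}
Then $S:S=2$ and $\operatorname{div}S=0$. We denote by
$\Pi\xi:=\xi-\frac12(S:\xi)S$ the projection orthogonal to $S$. We shall also use
the map
\[
\pi(x):=(x\cdot b',x_3,\dots,x_n)\in\R^{n-1},
\]
whose fibres are straight lines directed by $b$.

\begin{theorem}\label{thm:jump}
Let $w\in BD(\Rn)$ vanish outside $B_2$. Let $\Sigma$ be a countably
$(\hn,n-1)$-rectifiable Borel set whose normal satisfies $\nu\cdot b\neq0$
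$\hn$-a.e., let $\delta\ge0$ be integrable on $\Sigma$, and set
$\fs:=\delta\,\hn\mres\Sigma$. Assume that
\begin{equation}\label{eq:hyp}
\big|\E w-\tfrac12S\,(\fs-\rho\Ln)\big|\le\fq:=\eta\Ln+\vartheta\fs+\fr ,
\end{equation}
where $\rho,\eta,\vartheta$ are non-negative Borel functions, $\rho\le\bar\rho$ for a
constant $\bar\rho$, and $\fr$ is a non-negative measure. Then
\begin{equation}\label{eq:jump}
\int_\Sigma\delta\min\{\delta,1\}\dH
\le C\Big(\int\eta^2\dx+\int\vartheta^2\dd\fs+\fr(\Rn)\Big),
\end{equation}
with $C$ depending only on $n$ and $\bar\rho$.
\end{theorem}

The twist is essential. If $\theta$ were constant, the right-hand side could be of
order $d^2$ for an array of parallel cracks of opening $d$, while the left-hand side
is of order $d$.

\medskip
\paragraph{\bf Gaussian averages.}
Let $V=V(x_3)$ be a continuous field of non-negative symmetric matrices on the
horizontal plane, and let $\gamma$ be the standard Gaussian measure on that plane.
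We set
\[
\G_Vf(x):=\int f\big(x+V(x_3)^{1/2}\xi\big)\dd\gamma(\xi),\qquad
\tau_rf(x):=f(x+re_3),\qquad \Hh_h:=\G_{h^2b\otimes b}.
\]
The operators $\G_V$ are self-adjoint, commute with horizontal derivatives, and
satisfy $\G_V\G_{V'}=\G_{V+V'}$. Suppose that
$V\ge V':=t_1\xi_1\otimes\xi_1+t_2\xi_2\otimes\xi_2$, where $t_1,t_2>0$ and
$\xi_1,\xi_2$ are horizontal unit vectors depending continuously on $x_3$.
Differentiating the two one-dimensional Gaussian factors of $\G_{V'}$ gives
\begin{equation}\label{eq:der}
|\partial_{\xi_1}^j\partial_{\xi_2}^k\G_Vf|
\le Ct_1^{-j/2}t_2^{-k/2}\,\G_{V+V'}|f|\qquad\text{for }j+k\le3 .
\end{equation}

Let $c_1\in(0,1]$ be a small absolute constant, fixed in the next proof. We call
\emph{$h$-average} any integral, with respect to a probability measure, of operators
$\tau_r\G_V$ with $V\ge c_1h^2\,b\otimes b$. An $h$-average and its adjoint preserve
positivity, constants, and the class of bounded continuous functions. By duality an
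$h$-average acts on measures, and it preserves the mass of non-negative ones.

\begin{lemma}\label{le:kernel}
For every $h\in(0,1]$ there is an $h$-average $\T$ such that every $w\in BD(\Rn)$
vanishing outside $B_2$ satisfies, in the sense of measures,
\begin{equation}\label{eq:kernel}
|\Hh_h(S:\E w)|\le Ch^{-1/2}\,\T|\Pi\E w| .
\end{equation}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
It suffices to consider $w\in C_c^\infty(B_3;\Rn)$. Indeed, let $w_\varepsilon$ be
the mollification of $w$ by a kernel $\varphi_\varepsilon$. Since $\Pi$ is Lipschitz
in $x$,
\[
|\Pi\E w_\varepsilon|\le(|\Pi\E w|+C\varepsilon|\E w|)*\varphi_\varepsilon .
\]
Hence~\eqref{eq:kernel} passes to the limit when tested with non-negative
continuous functions.

Set $q:=\Pi\E w$, $w_a:=w\cdot a$, $w_m:=w\cdot m$, $q_{aa}:=qa\cdot a$,
$q_{a3}:=qa\cdot e_3$, and so on. Let $\omega:=\partial_1w_2-\partial_2w_1$. The
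frame is constant along horizontal directions, so
\begin{equation}\label{eq:ident}
\begin{gathered}
\partial_aw_a=q_{aa},\qquad\partial_mw_m=q_{mm},\qquad
S:\E w=\partial_mw_a+\partial_aw_m,\\
\omega=\partial_aw_m-\partial_mw_a,\qquad
\partial_3\omega=2(\partial_aq_{m3}-\partial_mq_{a3}).
\end{gathered}
\end{equation}
Integrating the second identity along $m$, and using the bound on the support,
\begin{equation}\label{eq:wm}
|w_m|\le C\,\G_{m\otimes m}|q| .
\end{equation}

We write $f\prec k$ if $|f|\le Ck\,\T|q|$ for some $h$-average $\T$ independent of
$w$. Such bounds can be added, and integrated with respect to a parameter. We prove
that $\Hh_h\partial_mw_a\prec h^{-1/2}$. The term $\Hh_h\partial_aw_m$ is treated by
exchanging $a$ and $m$, which leaves $b$ unchanged.

\medskip
\paragraph{\bf Averaging along the slip direction.}
Let $V_0:=h^2b\otimes b+h\,a\otimes a$. By the heat equation in the direction $a$
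and~\eqref{eq:der},
\[
(\G_{V_0}-\Hh_h)\partial_bw_a
=\frac12\int_0^h\partial_a\partial_b\,\G_{h^2b\otimes b+t\,a\otimes a}\,q_{aa}\dd t
\prec\int_0^h\frac{\mathrm dt}{h\sqrt t}=2h^{-1/2}.
\]
Since $\partial_mw_a=\sqrt2\,\partial_bw_a-q_{aa}$, also
$(\G_{V_0}-\Hh_h)\partial_mw_a\prec h^{-1/2}$. Next,
\[
\G_{V_0}\partial_mw_a=\partial_a\G_{V_0}w_m-\G_{V_0}\omega,
\]
and $\partial_a\G_{V_0}w_m\prec h^{-1/2}$ by~\eqref{eq:der} and~\eqref{eq:wm}. We are
left with proving
\begin{equation}\label{eq:goal}
\G_{V_0}\omega\prec h^{-1/2}.
\end{equation}

\paragraph{\bf Transport of the vorticity.}
For $0\le r\le6$ put $R:=\sqrt h+r\le7$ and
\[
V_r(y):=V_0(y-r)+\int_0^r(\sqrt h+t)\,(a\otimes a)(y-r+t)\dd t,\qquad y\in\R .
\]
We claim that
\begin{equation}\label{eq:cov}
V_r\ge c\,\big(R^2\,a\otimes a+R^4\,m\otimes m\big).
\end{equation}
Fix $y$ and a horizontal vector $\xi=\xi_a\,a(y)+\xi_m\,m(y)$.

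Suppose first that $r\le\sqrt h$, so that $R^2\le4h$. Then
\[
V_0(y-r)\xi\cdot\xi\ge c\big(h\,(\xi\cdot a(y-r))^2+h^2|\xi|^2\big),\qquad
|\xi_a|\le|\xi\cdot a(y-r)|+\sqrt h\,|\xi| ,
\]
and~\eqref{eq:cov} follows.

Suppose now that $r\ge\sqrt h$, so that $R\le2r$. We keep only $t\in[r/2,r]$ in the
integral and substitute $\alpha=\theta(y)-\theta(y-r+t)$. This variable runs over
$[0,\alpha_0]$, with $r/10\le\alpha_0\le r/4$. Thus
\[
V_r(y)\xi\cdot\xi\ge cr\int_0^{\alpha_0}(\xi_a\cos\alpha-\xi_m\sin\alpha)^2\dd\alpha
\ge cr\,(\alpha_0\xi_a^2+\alpha_0^3\xi_m^2).
\]
For the last step, note that $s\mapsto\cos(\alpha_0s)$ and
$s\mapsto\sin(\alpha_0s)/\alpha_0$ are linearly independent in $L^2(0,1)$, uniformly
for $\alpha_0\in(0,3/2]$. This proves~\eqref{eq:cov}. Since $\sqrt h\le R\le7$, we can
now fix $c_1$ so that $V_r\ge c_1h^2b\otimes b$ for all $r$.

For fixed $x_3$ we have $\frac{\mathrm d}{\mathrm dr}V_r(x_3+r)=R\,(a\otimes a)(x_3+r)$.
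Therefore, by~\eqref{eq:ident},
\begin{align*}
\frac{\mathrm d}{\mathrm dr}\,\tau_r\G_{V_r}\omega
&=\tau_r\G_{V_r}\Big(\partial_3\omega+\frac R2\,\partial_a^2\omega\Big)\\
&=\tau_r\G_{V_r}\Big(2\partial_aq_{m3}-2\partial_mq_{a3}
+\frac R2\,\partial_a^3w_m-\frac R2\,\partial_a\partial_mq_{aa}\Big).
\end{align*}
By~\eqref{eq:der} and~\eqref{eq:cov}, each $\partial_a$ costs a factor $R^{-1}$ and
each $\partial_m$ a factor $R^{-2}$. Together with~\eqref{eq:wm}, this shows that the
right-hand side is $\prec R^{-2}$.

Where $x_3\ge-3$ we have $\tau_6\G_{V_6}\omega=0$, and elsewhere $\G_{V_0}\omega=0$.
Hence
\[
\G_{V_0}\omega\prec\int_0^6\frac{\mathrm dr}{(\sqrt h+r)^2}\le h^{-1/2},
\]
which is~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We may assume that the right-hand side of~\eqref{eq:jump} is finite. We first bound
the part of $\fs$ that is concentrated at a given scale, and then sum over the
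scales.

\medskip
\paragraph{\bf Concentration at one scale.}
Parametrise the fibres of $\pi$ by $t=x\cdot b$. The map $x\mapsto(t,\pi(x))$
preserves $\Ln$, and the tangential Jacobian of $\pi$ on $\Sigma$ is $|\nu\cdot b|$.
By the area formula~\cite[Theorem~2.91]{AFP},
\[
\fs=\int_{\R^{n-1}}\fs_y\dd y,\qquad
\fs_y:=\frac{\delta}{|\nu\cdot b|}\,\mathcal H^0\mres\big(\Sigma\cap\pi^{-1}(y)\big).
\]
On each fibre, $\Hh_h$ is the convolution with the Gaussian of variance $h^2$.

Fix $h\in(0,1]$, and let $L\ge1$ and $\varepsilon>0$ be constants to be chosen.
Divide each fibre into the intervals $\{kh\le t<(k+1)h\}$, $k\in\mathbb Z$. Let $W_h$
be the union of those intervals $I$ for which $\fs_y(I)\ge Lh$. With
$c_2:=e^{-1/2}/\sqrt{2\pi}$, we have
\begin{equation}\label{eq:W}
L|W_h|\le\fs(W_h),\qquad(\Hh_h\fs)(W_h)\ge c_2\,\fs(W_h),\qquad
\T\big(\fs\mres(\Rn\sm W_h)\big)\le CL\,\Ln
\end{equation}
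for every $h$-average $\T$. To see the third bound, factor
$\G_V=\G_{V-c_1h^2b\otimes b}\,\Hh_{\sqrt{c_1}h}$, and observe that
$\fs_y\mres(\Rn\sm W_h)$ gives mass at most $Lh$ to every interval of the
subdivision.

By~\eqref{eq:hyp}, $|\Pi\E w|\le\fq$ and $|S:\E w-\fs+\rho\Ln|\le\sqrt2\,\fq$. Since
$\Hh_h$ is itself an $h$-average, Lemma~\ref{le:kernel} gives an $h$-average $\T$
with
\begin{equation}\label{eq:Hs}
\Hh_h\fs\le\bar\rho\,\Ln+Ch^{-1/2}\,\T\fq .
\end{equation}
We split $\fq$ according to the size of $\eta$ and $\vartheta$:
\[
\begin{gathered}
\fq\le\varepsilon\sqrt h\,\big(\Ln+\fs\mres(\Rn\sm W_h)+\fs\mres W_h\big)+\fq_h,\\
\fq_h:=\eta\,\Ln\mres\{\eta>\varepsilon\sqrt h\}
+\vartheta\,\fs\mres\{\vartheta>\varepsilon\sqrt h\}+\fr .
\end{gathered}
\]
Evaluating~\eqref{eq:Hs} on $W_h$ and using~\eqref{eq:W}, we obtain
\begin{align*}
c_2\,\fs(W_h)
&\le\big(\bar\rho+C\varepsilon(1+L)\big)|W_h|+C\varepsilon\,\fs(W_h)
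+Ch^{-1/2}\fq_h(\Rn)\\
&\le\Big(\frac{\bar\rho}L+C\varepsilon\Big)\fs(W_h)+Ch^{-1/2}\fq_h(\Rn),
\end{align*}
with $C$ independent of $L$ and $\varepsilon$. Choose $L:=1+4\bar\rho/c_2$, and
$\varepsilon$ with $C\varepsilon\le c_2/4$. As $\fs$ is finite, we conclude that
\begin{equation}\label{eq:onescale}
h\,\fs(W_h)\le C\sqrt h\,\fq_h(\Rn).
\end{equation}

\paragraph{\bf Sum over the scales.}
Let $h$ run over $1,\frac12,\frac14,\dots$. For every $s\ge0$, the sum of $\sqrt h$
over those $h$ with $\varepsilon\sqrt h<s$ is at most $Cs/\varepsilon$. Hence
$\sum_h\sqrt h\,\fq_h(\Rn)$ is bounded by the right-hand side of~\eqref{eq:jump}.

On the other hand, $\fs$-a.e.\ $x$ is an atom of $\fs_{\pi(x)}$ of mass at least
$\delta(x)$. So $x\in W_h$ whenever $Lh\le\delta(x)$, and
\[
\sum_hh\,\fs(W_h)\ge\frac1{2L}\int\min\{\delta,1\}\dd\fs .
\]
Summing~\eqref{eq:onescale} over $h$ gives~\eqref{eq:jump}.
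\end{proof}

\section{Non-existence of minimisers for the Barenblatt energy}\label{sec:non}

We now apply Theorem~\ref{thm:jump} to problem~\eqref{eq:min}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After describing a plastic solution, we prove an upper and a lower bound for $F$,
from which the three statements follow.

\medskip
\paragraph{\bf The plastic solution.}
Replace $v(x)$ by $v(\ell x)/\ell$ and divide the energy by $\ell^n$. Then
$\Omega\subset B_1$, and $u_0$ is given by~\eqref{eq:u0} with $\ell=1$. The new
density $\psi(\ell z,\nu)/\ell$, still denoted by $\psi$, satisfies~\eqref{eq:H1} and
\begin{equation}\label{eq:Hl}
\psi(z,\nu)\ge|z|-P\,z\cdot\nu+c_0\frac{(z\cdot\nu)^2}{|z|}-K\ell|z|^2,\qquad
\psi(z,\nu)\ge c_0\min\{|z|,1/\ell\}.
\end{equation}
Unless otherwise stated, constants depend only on $n,\mu,\kappa,P,c_0$.

Choose $\theta$ as in Section~\ref{sec:jump}, with $\theta(x_3)=\frac12\arctan x_3$
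for $|x_3|\le1$. In $\Omega$,
\[
e(u_0)=\frac1\mu\big(2e_1\odot e_2+x_3(e_2\otimes e_2-e_1\otimes e_1)\big)
-\frac P{n\kappa}\Id=\frac{\sqrt{1+x_3^2}}\mu\,S-\frac P{n\kappa}\Id .
\]
Set
\[
\sigma_0:=S-P\,\Id,\qquad e_0:=\C^{-1}\sigma_0,\qquad
\rho:=\frac{2\sqrt{1+x_3^2}-1}{\mu}>0,\qquad p:=\tfrac12\rho S .
\]
Then $\operatorname{div}\sigma_0=0$, $\sigma_0:p=\rho$, and $e(u_0)=e_0+p$ in $\Omega$.
We shall prove that $F_*$ equals
\[
F_0:=\int_\Omega\big(\tfrac12\C e_0:e_0+\rho\big)\dx\le C .
\]

For an admissible $v$ of finite energy, we write $\zeta:=v-u_0$, $J:=J_v=J_\zeta$ and
$\nu:=\nu_v$. We let $\eta:=e(v)-e_0$ in $\Omega$ and $\eta:=0$ elsewhere. Thus
$e(\zeta)=\eta-p$ in $\Omega$ and $e(\zeta)=0$ a.e.\ outside. Suppose that $\sigma$ is
a bounded Borel field with
\begin{equation}\label{eq:orth}
\int_\Omega\sigma:(\eta-p)\dx+\int_J\sigma\nu\cdot[\zeta]\dH=0 .
\end{equation}
Expanding the elastic energy around $e_0$ and subtracting~\eqref{eq:orth}, we find
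\begin{equation}\label{eq:expand}
F(v)-F_0=\int_\Omega\Big(\tfrac12\C\eta:\eta+(\sigma_0-\sigma):(\eta-p)\Big)\dx
+\int_J\big(\psi([\zeta],\nu)-\sigma\nu\cdot[\zeta]\big)\dH .
\end{equation}

\paragraph{\bf Upper bound.}
In this part constants may depend on $\Omega$. Let $d>0$ be small. Let
$\varphi_j(x_3)\ge0$, $j\in\mathbb Z$, be a smooth partition of unity with
$\varphi_j$ supported in $\{|x_3-j\sqrt d|<\sqrt d\}$ and $|\varphi_j'|\le C/\sqrt d$.
Denote by $a_j,m_j$ the values of $a,m$ at $x_3=j\sqrt d$. With
$\chi:=\min\{1,\operatorname{dist}(\cdot,\Rn\sm\Omega)/d\}$ and the sawtooth
$f(t):=\frac12-t+\lfloor t\rfloor$, set
\[
v_d:=u_0+\zeta,\qquad
\zeta(x):=d\,\rho(x)\chi(x)\sum_j\varphi_j(x_3)\,f\Big(\frac{x\cdot m_j}d\Big)a_j .
\]
The $j$-th term jumps on the hyperplanes $\{x\cdot m_j\in d\mathbb Z\}$, with normal
$m_j$ and jump $d\rho\chi\varphi_ja_j$. The jump sets of different terms meet in
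$\hn$-null sets. Thus all jumps are tangential, $|[\zeta]|\le Cd$, and
$\hn(J)\le C/d$. In $\Omega$,
\[
\eta=\rho\Big(a\odot m-\chi\sum_j\varphi_j\,a_j\odot m_j\Big)
+d\sum_jf\Big(\frac{x\cdot m_j}d\Big)\nabla(\rho\chi\varphi_j)\odot a_j .
\]
So $|\eta|\le C\sqrt d$ where $\chi=1$, and $|\eta|\le C$ on the rest of $\Omega$,
which has volume at most $Cd$. On the support of $\varphi_j$ we have
\[
\sigma_0m_j\cdot a_j=\cos\big(2\theta(x_3)-2\theta(j\sqrt d)\big)\ge1-Cd .
\]
By~\eqref{eq:parts} we may take $\sigma=\sigma_0$ in~\eqref{eq:expand}.
Using~\eqref{eq:H1} we get
\begin{equation}\label{eq:upper}
F(v_d)\le F_0+Cd,\qquad\hn(J_{v_d})\le C/d .
\end{equation}

\paragraph{\bf Lower bound.}
Let $v$ be admissible, with $F(v)\le F_0+1$. Let $M\ge1$ be a constant to be chosen,
assume $\ell\le1/M$, and set
\[
\Gamma:=\{x\in J\colon|[\zeta](x)|>M\}.
\]
By~\eqref{eq:Hl},
\begin{equation}\label{eq:apriori}
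M\hn(\Gamma)+\int_{J\sm\Gamma}|[\zeta]|\dH\le F(v)/c_0\le C .
\end{equation}
For $M$ large enough, Lemma~\ref{le:remove} applies and gives $O$ and $w$.

We construct an equilibrated stress that vanishes in $O$. Put $b_1:=b$, $b_2:=b'$ and
$b_i:=e_i$ for $i\ge3$. Then
\[
\sigma_0=\sum_i\sigma_i\,b_i\otimes b_i,\qquad
\sigma_1=1-P,\quad\sigma_2=-1-P,\quad\sigma_i=-P\ \ (i\ge3).
\]
The integral curves of $b_i$ are straight lines. They are the fibres of a smooth open
map $\pi_i\colon\Rn\to\R^{n-1}$: we take $\pi_1=\pi$, the analogous map for $i=2$, and
the coordinate projections for $i\ge3$. Let $Y_i:=\pi_i^{-1}(\pi_i(O))$ be the union of
the lines that meet $O$, and let $Y:=\bigcup_iY_i\supset O$. By
Lemma~\ref{le:remove}(i),
\begin{equation}\label{eq:Y}
|Y\cap\Omega|\le C\hn(\Gamma).
\end{equation}
Define
\[
\sigma:=\sum_i\sigma_i\,(1-\chi_{Y_i})\,b_i\otimes b_i ,
\]
where $\chi_{Y_i}$ is the indicator function of $Y_i$.

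For every smooth $f$, the field $f(\pi_i)\,b_i\otimes b_i$ is divergence free.
By~\eqref{eq:parts}, the image under $\pi_i$ of the measure $\E w\,b_i\cdot b_i$ is
zero. Hence $\int\sigma:\dd\E w=0$. Since $\sigma=0$ in $O$,
Lemma~\ref{le:remove}(ii) turns this identity into~\eqref{eq:orth}.
Thus~\eqref{eq:expand} holds for this $\sigma$.

We estimate the surface term in~\eqref{eq:expand}. The matrix $\sigma+P\,\Id$ is
diagonal in the basis $(b_i)$. Its first entry is $1$ or $P$, its second is $-1$ or
$P$, and the others are $0$ or $P$. With $k:=(1-P)/2>0$, it follows that
$\sigma+P\,\Id-kS$ has operator norm at most $1-k$. Therefore, by~\eqref{eq:Hl},
\[
\psi(z,\nu)-\sigma\nu\cdot z\ge k\,(|z|-S\nu\cdot z)
+c_0\frac{(z\cdot\nu)^2}{|z|}-K\ell|z|^2 .
\]
Since $|z\odot\nu|^2=\frac12(|z|^2+(z\cdot\nu)^2)$, we also have
\[
\Big|\frac z{|z|}\odot\nu-\frac S2\Big|^2
=1-\frac{S\nu\cdot z}{|z|}+\frac{(z\cdot\nu)^2}{2|z|^2}.
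\]
Introducing on $J$ the \emph{misalignment}
$\vartheta:=\big|\frac{[\zeta]}{|[\zeta]|}\odot\nu-\frac S2\big|$, we deduce
\[
\psi([\zeta],\nu)-\sigma\nu\cdot[\zeta]\ge c\,|[\zeta]|\vartheta^2-K\ell\,|[\zeta]|^2 .
\]
We use this on $J\sm O$. On $J\cap O$ we use instead $\sigma=0$ and
$\psi\ge c_0\min\{|[\zeta]|,M\}$.

As $|\sigma-\sigma_0|\le C\chi_Y$, Young's inequality and~\eqref{eq:Y} bound the
volume term in~\eqref{eq:expand} from below by
$c\int|\eta|^2\dx-C_1\hn(\Gamma)$, with $C_1$ independent of $M$. We now fix $M$ so
that, in addition, $c_0M\ge C_1+1$. Recalling that $\hn(\Gamma\sm O)=0$, we arrive at
\begin{equation}\label{eq:lower1}
F(v)-F_0\ge c\,\D-K\ell\int_{J\sm O}|[\zeta]|^2\dH ,
\end{equation}
where
\[
\D:=\int_\Omega|\eta|^2\dx+\hn(\Gamma)+\int_{(J\cap O)\sm\Gamma}|[\zeta]|\dH
+\int_{J\sm O}|[\zeta]|\vartheta^2\dH .
\]

To absorb the last term of~\eqref{eq:lower1}, let
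\[
\Sigma:=\{x\in J\sm O\colon\nu\cdot b\ne0\},\qquad \Sigma':=(J\sm O)\sm\Sigma,\qquad
\fs:=|[\zeta]|\,\hn\mres\Sigma .
\]
Since $Sb\cdot b=1$, we have $\vartheta\ge\frac12$ on $\Sigma'$. By
Lemma~\ref{le:remove}(ii),
\begin{equation}\label{eq:Ew}
\big|\E w-\tfrac12S\,(\fs-\rho\chi_{\Omega\sm O}\Ln)\big|
\le\fq:=|\eta|\Ln+\vartheta\fs+\fr,
\end{equation}
where $\fr:=|\E w|\mres O+|[\zeta]|\,\hn\mres\Sigma'$. By Lemma~\ref{le:remove}(iii),
\eqref{eq:Y} and $|\eta-p|\le|\eta|^2+C$, we have $\fr(\Rn)\le C\D$.

Now $|[\zeta]|\le M$ holds $\hn$-a.e.\ on $J\sm O$. Theorem~\ref{thm:jump} on
$\Sigma$, and the inequality $|[\zeta]|^2\le4M|[\zeta]|\vartheta^2$ on $\Sigma'$, give
\begin{equation}\label{eq:square}
\int_{J\sm O}|[\zeta]|^2\dH\le C\D .
\end{equation}
If $\ell_0\le1/M$ and $K\ell_0$ is small enough, \eqref{eq:lower1} therefore yields
\begin{equation}\label{eq:lower}
F(v)-F_0\ge c\,\D\qquad\text{for every admissible $v$ with }F(v)\le F_0+1 .
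\end{equation}

\paragraph{\bf Conclusion.}
By~\eqref{eq:upper} and~\eqref{eq:lower}, $F_*=F_0$. Let $v$ be as
in~\eqref{eq:lower}. Then $\D\le C$, and $\fs(\Rn)\le C$ by~\eqref{eq:apriori}. The
Cauchy--Schwarz inequality gives $\fq(\Rn)\le C\sqrt\D$. Since $\int S:\dd\E w=0$, we
deduce from~\eqref{eq:Ew} and~\eqref{eq:Y} that
\begin{equation}\label{eq:slip}
\Big|\fs(\Rn)-\int_\Omega\rho\dx\Big|\le C\sqrt\D .
\end{equation}

If $v$ were a minimiser, then $\D=0$, and so $\fs=0$ by~\eqref{eq:square}. This
contradicts~\eqref{eq:slip}, and proves~(a).

The derivatives $\partial_a(w\cdot a)$, $\partial_m(w\cdot m)$ and $\partial_iw_i$,
$i\ge3$, are entries of $\Pi\E w$. Integration along the corresponding lines gives
\[
\|w\|_{L^1}\le C|\Pi\E w|(\Rn)\le C\sqrt\D .
\]
Moreover $w=\zeta$ outside $O$, and $|O\cap\Omega|\le C\D$. By the definition of $\D$
and~\eqref{eq:square},
\[
\int_\Omega|e(v)-e_0|^2\dx+\int_J\min\{|[v]|,1\}^2\dH\le C\D .
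\]
Along a minimising sequence $\D\to0$, and~(b) follows.

The upper bound in~(c) is~\eqref{eq:upper} if $N$ is large, and is obtained with
$v=u_0$ otherwise. For the lower bound we may assume $F(v)\le F_0+1$. If
$\hn(J)\le N$, then $\fs(\Rn)\le C\sqrt{N\D}$ by~\eqref{eq:square}.
Hence~\eqref{eq:slip} gives $\int_\Omega\rho\dx\le C\sqrt{N\D}$,
and~\eqref{eq:lower} completes the proof.
\end{proof}

\begin{remark}\label{rem:laws}
The laws~\eqref{eq:law} satisfy~\eqref{eq:H}. Conditions~\eqref{eq:H1}
and~\eqref{eq:H3} follow from the concavity and monotonicity of $g$. Also
$g(s)\ge s-K's^2$ for some $K'$ and all $s\ge0$. With $t:=z\cdot\nu/|z|$, the argument
of $g$ is $|z|\sqrt{1-t^2+\beta^2t^2}$. By the concavity of the square root,
\[
\sqrt{1-t^2+\beta^2t^2}\ge1+(\beta-1)t^2\ge1-Pt+(P+\beta-1)t^2
\qquad\text{for }0\le t\le1 .
\]
Thus~\eqref{eq:H2} holds for any $P\in[0,1)$ with $P>1-\beta$. If $\beta>1$ one can
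take $P=0$, and the inequality is then valid for negative $t$ as well.
\end{remark}

\begin{remark}
The competitors $v_d$ agree with $u_0$ on $\partial\Omega$, are Lipschitz off finitely
many hyperplanes, and have purely tangential jumps. Theorem~\ref{thm:main} therefore
also holds if the problem is posed in $SBD$, if the cracks are required to be closed,
or if detachment from the boundary is forbidden.
\end{remark}

\begin{remark}
Suppose that an activation threshold is added, as in~\cite{CF26}, so that the energy
becomes $F(v)+\varepsilon\hn(J_v)$. By Theorem~\ref{thm:main}(c), its infimum exceeds
$F_*$ by a quantity of order $\sqrt\varepsilon$ as $\varepsilon\to0$. Every
displacement whose energy is within $O(\sqrt\varepsilon)$ of this infimum has a crack
of area comparable to $\varepsilon^{-1/2}$. Thus the crack pattern of the regularised
problem is set by the threshold, and becomes infinitely fine as the threshold is
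removed.
\end{remark}

\end{document}
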